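\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{thm}
\def\add{\operatorname{add}}
\def\cm{\operatorname{CM}}
\def\cok{\operatorname{Cok}}
\def\ds{\operatorname{D^{sg}}}
\def\dso{\operatorname{D^{sg}_0}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\gr{\operatorname{gr}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\mod{\operatorname{mod}}
\def\nf{\operatorname{NF}}
\def\rank{\operatorname{rank}}
\def\sing{\operatorname{Sing}}
\def\spec{\operatorname{Spec}}
\def\Tor{\operatorname{Tor}}
\def\ge{\geqslant}
\def\le{\leqslant}
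\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\G{\mathcal{G}}
\def\LL{\mathcal{L}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\ZZ{\mathcal{Z}}
\def\syz{\Omega}
\begin{document}
\title[Extension-closed subcategories over plane curves]{Extension-closed subcategories over arbitrary plane curve singularities and their suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R=k[\![x,y]\!]/(f)$, where $k$ is any field and $f$ is any nonzero nonunit, reduced or not.
We classify all extension-closed subcategories of the category of maximal Cohen--Macaulay $R$-modules and of the singularity category of $R$.
They are finite in number, and are described by ordered partitions of the set of branches.
If $R$ is a domain, only the trivial ones occur, which answers a question of Iima and Takahashi in dimension one.
Over an algebraically closed field of characteristic zero we extend the classification to the hypersurfaces $f+u_1v_1+\cdots+u_cv_c$, and we remove the restriction on the dimension from the theorem of Iima and Takahashi on finite and countable CM-representation type.
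\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(R,\m)$ be a complete local hypersurface.
We write $\cm(R)$ for the category of maximal Cohen--Macaulay $R$-modules, $\ds(R)$ for the singularity category, and $\nf(M)$ for the nonfree locus of a module $M$.
By a theorem of Takahashi \cite{T}, the thick subcategories of $\ds(R)$ correspond to the specialization-closed subsets $W$ of the singular locus $\sing R$, by means of the subcategories
$$
\cm_W(R)=\{M\in\cm(R)\mid\nf(M)\subseteq W\}.
$$
Let $\cm_0(R)$ consist of the $M\in\cm(R)$ with $\nf(M)\subseteq\{\m\}$, and let $\dso(R)$ be its image in $\ds(R)$.

A subcategory is called {\em extension-closed} if it is closed under direct summands and extensions; closure under shifts is not required.
For $R$ of finite or countable CM-representation type, Iima and Takahashi \cite{IT} determined the extension-closed subcategories of $\dso(R)$, and also those of $\cm_0(R)$ when $\dim R\le2$.
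They asked whether $0$, $\add R$ and $\cm_0(R)$ are the only ones whenever $R=k[\![x_0,\dots,x_d]\!]/(f)$ is a domain with $d\le2$; see \cite[Question 4.4]{IT}.
Their proofs go through the lists of indecomposable modules and the Auslander--Reiten quivers, which are not available for a general curve.

In this paper we treat every plane curve singularity, and the whole of $\cm(R)$.
Let $k$ be a field, $S=k[\![x,y]\!]$ and
$$
R=S/(f),\qquad f=p_1^{m_1}\cdots p_n^{m_n}\qquad(n,m_1,\dots,m_n\ge1),
$$
where the $p_i$ are pairwise nonassociate prime elements.
For $I\subseteq[n]=\{1,\dots,n\}$ set $f_I=\prod_{i\in I}p_i^{m_i}$ and $R_I=S/(f_I)$.
A {\em marked partition} $(\pi,W)$ consists of an ordered partition $\pi=(I_1,\dots,I_s)$ of $[n]$ into nonempty sets, and a specialization-closed subset $W_a\subseteq\sing R_{I_a}$ for each $a$.
We put
$$
J_a=I_1\cup\cdots\cup I_a,\qquad g_a=f_{J_a},\qquad\gr_aM=g_{a-1}M/g_aM,
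$$
with $J_0=\emptyset$ and $g_0=1$, and define
$$
\X(\pi,W)=\{M\in\cm(R)\mid\gr_aM\in\cm_{W_a}(R_{I_a})\text{ for all }1\le a\le s\}.
$$
For a subcategory $\X$, let $\X^\circ$ consist of the modules in $\X$ without nonzero free summands.

\begin{thm}\label{A}
Let $k$ be any field and let $R=S/(f)$ be as above.
\begin{enumerate}[\rm(1)]
\item
The assignment $(\pi,W)\mapsto\X(\pi,W)$ is a bijection from the marked partitions to the extension-closed subcategories of $\cm(R)$ containing $R$, and hence to the extension-closed subcategories of $\ds(R)$.
\item
The extension-closed subcategories of $\cm(R)$ not containing $R$ are the $\X(\pi,W)^\circ$ with $W_s=\emptyset$.
\item
These subcategories lie in $\cm_0(R)$ if and only if $W_a\subseteq\{\m\}$ for all $a$.
\end{enumerate}
In particular, $0$, $\add R$ and $\cm_0(R)$ are the only extension-closed subcategories of $\cm_0(R)$ if and only if $n=1$.
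\end{thm}

The inclusions among these subcategories are described in Remark \ref{order}.
Theorem \ref{A} answers the question of Iima and Takahashi in dimension one.
We do not settle it in dimension two.

In higher dimension, Kn\"orrer periodicity takes care of the singularity category, but it does not preserve the subcategories that omit the free module.
For these a second condition appears.

\begin{thm}\label{B}
Let $k$ be algebraically closed of characteristic zero, let $c\ge1$, and put
$$
R^\sharp=S[\![u_1,v_1,\dots,u_c,v_c]\!]/(f+u_1v_1+\cdots+u_cv_c).
$$
The extension-closed subcategories of $\cm(R^\sharp)$ containing $R^\sharp$ are the subcategories $\X^\sharp(\pi,W)$ which correspond to the $\X(\pi,W)$ under Kn\"orrer periodicity.
The remaining ones are the $\X^\sharp(\pi,W)^\circ$ with $W_1=W_s=\emptyset$.
They lie in $\cm_0(R^\sharp)$ if and only if $W_a\subseteq\{\m\}$ for all $a$.
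\end{thm}

This allows us to extend \cite[Theorem 1.1(2)]{IT} to every dimension.

\begin{cor}\label{C}
Let $k$ be uncountable and algebraically closed of characteristic zero.
Let $A$ be a singular complete local hypersurface with residue field $k$, of dimension $d$ and of finite or countable CM-representation type.
Up to isomorphism there are seven possibilities for the poset of extension-closed subcategories of $\cm_0(A)$.
They are distinguished by their cardinalities, which are as follows.
$$
\begin{array}{|l||c|c|c|}\hline
\text{type}&d\text{ even}&d=1&d\ge3\text{ odd}\\\hline
\mathrm{A}_{2l},\ \mathrm{E}_6,\ \mathrm{E}_8&3&3&3\\
\mathrm{A}_\infty&5&3&3\\
\mathrm{A}_{2l+1}&3&7&7\\
\mathrm{D}_{2l+1},\ \mathrm{E}_7,\ \mathrm{D}_\infty&3&10&9\\
\mathrm{D}_{2l}&3&36&33\\\hline
\end{array}
$$
For even $d\ge2$ the poset is the same as for $d=2$.
For odd $d\ge3$ it is obtained from the one for $d=1$ by deleting the $\X(\pi,W)^\circ$ with $W_1\ne\emptyset$.
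\end{cor}

Chains of factors of $f$ are known to govern the rigid modules, by work of Burban, Iyama, Keller and Reiten \cite{BIKR}, Dao and Huneke \cite{DH}, and Iyama and Wemyss \cite{IW}.
The last paper computes the Calabi--Yau reduction \cite{IY} along such a chain, and our Lemma \ref{red} is a module-theoretic version of that computation.
Zhou and Zhu \cite{ZZ} classified the cotorsion pairs in a $2$-Calabi--Yau category with a cluster tilting object in terms of such reductions.
Their result applies to reduced curves with smooth branches and to functorially finite subcategories; Theorem \ref{A} has the same shape but needs neither assumption.
Our main new tool is Theorem \ref{key}, which produces the residue field from any nonfree module of constant rank.
Its proof is motivated by Rego's theorem \cite{Re} that torsion-free sheaves on planar curves deform to vector bundles, and by the relation between degenerations and extensions studied in \cite{HY}.
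Neither result is used.

Section 2 contains definitions and general lemmas.
In Section 3 we study the extension closure of a single module by deforming triangular matrices, and in Section 4 we carry out the reduction along an ordered partition.
The results stated above are proved in Section 5.

\section{Basic definitions and general lemmas}

We begin by fixing notation and recalling standard facts.

\begin{conv}
Rings other than endomorphism rings are commutative and noetherian.
Modules are finitely generated unless stated otherwise, and $\mod A$ is the category of $A$-modules.
Subcategories are nonempty and strictly full.
Over a local ring, $\syz$ denotes the minimal syzygy and $\mu$ the minimal number of generators.
From now on $S,f,R$ are as in Theorem \ref{A}, and $\p_i=p_iR$.
We regard $\spec R_I$ as a subset of $\spec R$.
Note that a nonempty specialization-closed subset contains $\m$.
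\end{conv}

\begin{rem}\label{mf}
Let $A=B/(h)$, where $(B,\n)$ is regular local and $0\ne h\in\n$.
See \cite[Chapter 7]{Y} for (1) and \cite[Theorem 4.4.1]{B} for (2).
\begin{enumerate}[(1)]
\item
Each $M\in\cm(A)$ equals $\cok\varphi$ for a matrix factorization $(\varphi,\psi)$ of $h$, and $\syz^2M\cong M$ up to free summands.
The rank of a maximal free summand of $M$ is the rank of $\psi$ modulo $\n$.
If this is zero, then $(\varphi,\psi)$ can be chosen {\em reduced}, that is, with all entries in $\n$.
By the horseshoe lemma, an extension of $\cok\varphi'$ by $\cok\varphi$ is given by a matrix factorization
\begin{equation}\label{tri}
\left(\left(\begin{smallmatrix}\varphi&\alpha\\0&\varphi'\end{smallmatrix}\right),\left(\begin{smallmatrix}\psi&\beta\\0&\psi'\end{smallmatrix}\right)\right).
\end{equation}
\item
The stable category of $\cm(A)$ is equivalent to $\ds(A)$.
Thus the extension-closed subcategories of $\ds(A)$ correspond to those of $\cm(A)$ which contain $A$.
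\item
Let $\dim A=1$, and let $\X\ni A$ be an extension-closed subcategory of $\cm(A)$.
Put
$$
\widetilde\X=\{N\in\mod A\mid\syz^2N\in\X\}.
$$
By (1) and the horseshoe lemma, $\widetilde\X$ is extension-closed in $\mod A$, satisfies $\widetilde\X\cap\cm(A)=\X$, and is closed under taking quotients by free submodules.
\end{enumerate}
\end{rem}

The next lemma records two elementary facts; the first is \cite[Proposition 5.6]{T}.

\begin{lem}\label{elem}
\begin{enumerate}[\rm(1)]
\item
Let $(D,\n)$ be a discrete valuation ring and put $D_b=D/\n^b$.
An extension-closed subcategory of $\mod D_e$ containing $D_b$ for some $0<b<e$ is equal to $\mod D_e$.
\item
Let $\Y$ be a subcategory of $\mod B$ closed under extensions, and $B'$ a localization of $B$.
The direct summands of the modules $N\otimes_BB'$ with $N\in\Y$ form an extension-closed subcategory of $\mod B'$.
\end{enumerate}
\end{lem}

\begin{proof}
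(1) Use the exact sequences $0\to D_b\to D_{b-1}\oplus D_{b+1}\to D_b\to0$ to reach $D_1$.

(2) After adding complementary summands, it suffices to consider an extension of $N''\otimes B'$ by $N'\otimes B'$ with $N',N''\in\Y$.
A unit multiple of its class comes from $\Ext^1_B(N'',N')$, and multiplying the class by a unit does not change the middle term.
\end{proof}

For a local ring $(A,\m)$ put $A(t)=A[t]_{\m A[t]}$.
We shall pass to generic fibers of families by means of the following construction.

\begin{dfn}
Let $\X$ be an extension-closed subcategory of $\mod A$.
An {\em $\X$-family} is an $A[t]$-module $N$ such that $t$ is a nonzerodivisor on $N$ and $N/tN\in\X$.
Let $\X(t)$ consist of the direct summands of the modules $N\otimes_{A[t]}A(t)$, where $N$ runs through the $\X$-families.
\end{dfn}

\begin{lem}\label{gen}
The subcategory $\X(t)$ of $\mod A(t)$ is extension-closed.
An $A$-module $M$ belongs to $\X$ if and only if $M\otimes_AA(t)$ belongs to $\X(t)$.
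\end{lem}

\begin{proof}
An extension of $\X$-families is an $\X$-family, so the first assertion follows from Lemma \ref{elem}(2).
If $M\in\X$, then $M[t]$ is an $\X$-family.

Conversely, let $M\otimes A(t)$ be a summand of $N\otimes A(t)$ for an $\X$-family $N$.
Clearing denominators, we find $A[t]$-linear maps $M[t]\to N\to M[t]$ whose composition is multiplication by a polynomial $\sum c_it^i\notin\m A[t]$.
Choose $j$ such that $c_j$ is a unit.
The composition
$$
M\to N/t^{j+1}N\to M[t]/t^{j+1}M[t]\to M,
$$
in which the last map takes the coefficient of $t^j$, is multiplication by $c_j$.
Hence $M$ is a summand of the $A$-module $N/t^{j+1}N$.
This module is an iterated extension of copies of $N/tN$, so $M\in\X$.
\end{proof}

Once the residue field is available, only the nonfree locus matters.

\begin{lem}\label{thick}
Let $\X\ni R$ be an extension-closed subcategory of $\cm(R)$ with $\syz^2k\in\X$.
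Then $\cm_0(R)\subseteq\X=\cm_W(R)$, where $W=\bigcup_{M\in\X}\nf(M)$.
\end{lem}

\begin{proof}
Let $Q=\prod_iR_{\p_i}$ be the total quotient ring, and let $N\in\cm(R)$ satisfy $\nf(N)\subseteq W\cup\{\m\}$.
We have to show that $N\in\X$.
By Lemma \ref{elem}(2), the summands of the modules $M\otimes Q$ with $M\in\X$ form an extension-closed subcategory of $\mod Q$.
It contains $Q$, and by Lemma \ref{elem}(1) it contains $\mod R_{\p_i}$ whenever $\p_i\in W$.
Hence it contains $N\otimes Q$.
So there are $N'\in\cm(R)$ and $M\in\X$ with $(N\oplus N')\otimes Q\cong M\otimes Q$, and $M$ embeds in $N\oplus N'$ with cokernel of finite length.
As $k\in\widetilde\X$, this cokernel is in $\widetilde\X$.
Therefore $N\in\widetilde\X\cap\cm(R)=\X$.
\end{proof}

\section{On the extension closure of a single module}

In this section we show that the ranks of a module on the branches force certain modules into its extension closure.
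We first treat the case where the equation splits into linear factors.

Let $V$ be a discrete valuation ring with uniformizer $\varpi$ and residue field $\kappa$.
Fix $a_1,\dots,a_e\in\varpi V$, not necessarily distinct, and put
$$
h_j=(x-a_1)\cdots(x-a_j),\qquad A=V[x]/(h_e).
$$
Then $A$ is a one-dimensional local hypersurface with maximal ideal $\m_A=(\varpi,x)$, and $h_0=1,h_1,\dots,h_{e-1}$ is a $V$-basis of $A$.

\begin{dfn}
A square matrix $\Theta$ over $V$ has {\em type} $(n_1,\dots,n_e)$ if it is block lower triangular and its $j$th diagonal block is $a_j$ times the identity matrix of size $n_j$.
Then $h_e(\Theta)=0$, so letting $x$ act by $\Theta$ defines a module $M(\Theta)\in\cm(A)$.
Let $F_j\subseteq M(\Theta)$ be the span of the blocks $j+1,\dots,e$, so that $(x-a_j)F_{j-1}\subseteq F_j$.
For $1\le j<e$, let $U_j=U_j(\Theta):V^{n_j}\to V^{n_{j+1}}$ be the block of $\Theta$ in position $(j+1,j)$.
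\end{dfn}

\begin{lem}\label{flag}
Let $M=M(\Theta)$.
\begin{enumerate}[\rm(1)]
\item
If $U_j$ is surjective for all $j>c$, then $F_j=(x-a_j)F_{j-1}$ for all $j>c$.
\item
Suppose that all $U_j$ are surjective and that $n_1=\cdots=n_c$.
If $c=e$, then $M$ is free.
If $c<e$ and $n_c>n_{c+1}$, then $A/(h_c)$ is a direct summand of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use descending induction on $j$, the case $j=e$ being clear.
Surjectivity of $U_j$ gives $F_j=(x-a_j)F_{j-1}+F_{j+1}$, and $F_{j+1}\subseteq\m_AF_j$ by induction.
Apply Nakayama's lemma.

(2) By (1) we have $F_j=h_jM$, and $F_j$ is generated by $n_{j+1}$ elements.
The $A/(h_c)$-module $M/h_cM$ is generated by $n_1$ elements and has $V$-rank $cn_1$, so it is free.
This settles the case $c=e$.
If $n_c>n_{c+1}$, the surjection $h_c:M/\m_AM\to F_c/\m_AF_c$ is not injective.
So there is $u\in M\setminus\m_AM$ with $h_cu\in h_c\m_AM$, and changing $u$ by an element of $\m_AM$ we may assume $h_cu=0$.
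As $u$ gives part of a basis of $M/h_cM$, the map $A/(h_c)\to M$ with $1\mapsto u$ is a split injection.
\end{proof}

The matrices of a given type form an affine space, so any two of them are joined by a line.
This gives the following.

\begin{prop}\label{split}
Let $\X\ni A$ be an extension-closed subcategory of $\cm(A)$ containing $M(\Theta_0)$, where $\Theta_0$ has type $(n_1,\dots,n_e)$.
\begin{enumerate}[\rm(1)]
\item
If $n_1=\cdots=n_c>n_{c+1}\ge\cdots\ge n_e$ with $c<e$, then $A/(h_c)\in\X$.
\item
If $n_1=\cdots=n_e$ and $M(\Theta_0)$ is not free, then $\syz^2\kappa\in\X$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case we choose a matrix $\Theta_1$ of the same type whose only nonzero blocks off the diagonal are the $U_j(\Theta_1)$, and put $\Theta_t=(1-t)\Theta_0+t\Theta_1$.
This matrix defines an $\X$-family.
Its generic fiber is the module $M=M(\Theta_t)$ over $A(t)=V(t)[x]/(h_e)$, where $V(t)$ is a discrete valuation ring with uniformizer $\varpi$.
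By Lemma \ref{gen}, the subcategory $\Y=\X(t)\cap\cm(A(t))$ is extension-closed and contains $M$ and $A(t)$.
Note that the valuation of a polynomial $p(t)\in V[t]$ in $V(t)$ is at most that of $p(1)$ in $V$.

(1) Take $U_j(\Theta_1)=(\,I\ \ 0\,)$.
Then each $U_j(\Theta_t)$ has a maximal minor which is a unit of $V(t)$, and so is surjective.
Lemma \ref{flag}(2) gives $A(t)/(h_c)\in\Y$, and Lemma \ref{gen} gives $A/(h_c)\in\X$.

(2) Put $r=n_1$.
By Lemma \ref{flag}(2), some $U_c(\Theta_0)$ is not invertible.
After a change of basis in the block $c+1$, we may assume that its last row is divisible by $\varpi$.
Take $U_c(\Theta_1)=\operatorname{diag}(1,\dots,1,\varpi)$, and $U_j(\Theta_1)=I$ for $j\ne c$.
Then $U_j(\Theta_t)$ is invertible over $V(t)$ for $j\ne c$, while $\varpi$ divides $\det U_c(\Theta_t)$.

Consider the map $\lambda:A(t)^r\to M$ which sends the standard basis to the basis of the first block.
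With respect to the basis $h_0,\dots,h_{e-1}$ of $A(t)$ it is block triangular.
Its diagonal blocks are the maps $C_j:V(t)^r\to F_j/F_{j+1}$ induced by $h_j$, for $0\le j<e$.
The matrix $C_j$ has entries in $V[t]$.
It is congruent to $U_j(\Theta_t)\cdots U_1(\Theta_t)$ modulo $\varpi$, and at $t=1$ it is equal to $U_j(\Theta_1)\cdots U_1(\Theta_1)$.
Hence $\det C_j$ has valuation $0$ for $j<c$, and valuation exactly $1$ for $j\ge c$.

Thus $\lambda$ is injective, and $L=\cok\lambda$ belongs to $\widetilde\Y$ by Remark \ref{mf}(3).
The images $L_j$ of the $F_j$ form a composition series $L=L_c\supsetneq\cdots\supsetneq L_e=0$.
Let $\n$ be the maximal ideal of the regular local ring $B=V(t)[x]_{(\varpi,x)}$.
Lemma \ref{flag}(1) shows that $L_{j+1}=\n L_j$ for $c\le j<e$.
So $L$ is cyclic and $\n L/\n^2L$ has length at most one.
It follows that $L$ is annihilated by some $w\in\n\setminus\n^2$, and $L\cong D_{e-c}$ for the discrete valuation ring $D=B/(w)$.

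Since $h_e\in\n^e$, the ring $D_e$ is a quotient of $A(t)$.
As $0<e-c<e$, Lemma \ref{elem}(1) shows that $\widetilde\Y$ contains the residue field $\kappa(t)$.
This means that $(\syz^2\kappa)\otimes_AA(t)\in\Y$, and Lemma \ref{gen} completes the proof.
\end{proof}

We return to the ring $R$.
For $M\in\cm(R)$ put $\rho_i(M)=\operatorname{length}(M_{\p_i})/m_i\in\mathbb{Q}$.
We say that $M$ has {\em constant rank} if $\rho_i(M)$ does not depend on $i$.

\begin{thm}\label{key}
Let $\X\ni R$ be an extension-closed subcategory of $\cm(R)$, and let $M\in\X$.
\begin{enumerate}[\rm(1)]
\item
If $M$ does not have constant rank, then $R_J\in\X$, where $J$ is the set of $i$ for which $\rho_i(M)$ is largest.
\item
If $M$ has constant rank and is not free, then $\cm_0(R)\subseteq\X=\cm_W(R)$ for some specialization-closed subset $W$ of $\sing R$.
\end{enumerate}
\end{thm}

\begin{proof}
Substituting $y+x^l$ for $y$ with suitable $l$, we may assume $f(x,0)\ne0$.
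By the Weierstrass preparation theorem, we may then take the $p_i$ to be distinguished polynomials in $k[\![y]\!][x]$, and $R=k[\![y]\!][x]/(f)$.
Let $V$ be the integral closure of $k[\![y]\!]$ in a splitting field $K$ of $f$.
It is a discrete valuation ring, finite and free over $k[\![y]\!]$.
Write $f=(x-a_1)\cdots(x-a_e)$, ordering the roots so that those of $p_i$ precede those of $p_{i'}$ whenever $\rho_i(M)>\rho_{i'}(M)$.
The ring $A=R\otimes_{k[\![y]\!]}V$ has the form considered above, and is free over $R$.
Let $\X'$ consist of the modules in $\cm(A)$ which lie in $\X$ as $R$-modules.
This subcategory is extension-closed, and for $N\in\cm(R)$ we have $N\in\X$ if and only if $N\otimes V\in\X'$.

Put $q=e!$ and $M'=M^{\oplus q}\otimes V\in\X'$.
We claim that $M'\cong M(\Theta)$ for a matrix $\Theta$ of type $(n_1,\dots,n_e)$, where $n_j=q\rho_i(M)$ if $p_i(a_j)=0$.
It is enough to find a chain of subspaces $M'\otimes_VK=F_0\supseteq\cdots\supseteq F_e=0$ with $(x-a_j)F_{j-1}\subseteq F_j$ and $\dim F_{j-1}/F_j=n_j$, since we can intersect it with $M'$.

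Let $a$ be a root of $p_i$, of multiplicity $m$ in $f$.
The generalized $a$-eigenspace of $x$ on $M\otimes K$ has dimension $m\rho_i(M)$, and is a sum of modules $C=K[x]/(x-a)^b$ with $b\le m$.
For any $b$-element subset $E$ of the $m$-element set $\{j\mid a_j=a\}$, the module $C$ has a chain with $(x-a_j)F_{j-1}\subseteq F_j$ whose $j$th quotient has dimension one for $j\in E$ and zero otherwise.
Using the $m$ cyclic translates of $E$, we get a chain on $C^{\oplus m}$ whose $j$th quotient has dimension $b$ for every $j$ with $a_j=a$.
Since $m$ divides $q$, adding up these chains proves the claim.

In case (1), Proposition \ref{split}(1) applies with $h_c=f_J$, and gives $R_J\otimes V\in\X'$.
In case (2), the module $M'$ is not free by faithful flatness, so $\syz_A^2\kappa\in\X'$ by Proposition \ref{split}(2).
As an $R$-module, $\syz_A^2\kappa$ is a direct sum of a free module and $[\kappa:k]$ copies of $\syz_R^2k$.
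Hence $\syz_R^2k\in\X$, and Lemma \ref{thick} applies.
\end{proof}

\begin{rem}
Let $R$ be a domain and let $M\in\cm(R)$ be nonfree.
If $N$ is an $R$-module, {\em not necessarily finitely generated}, with $\Tor_1^R(M,N)=0$, then $N$ has flat dimension at most one.
Indeed, the modules $L\in\cm(R)$ with $\Tor_1^R(L,N)=0$ form an extension-closed subcategory, which is $\cm(R)$ by Theorem \ref{key}(2).
For finitely generated $N$ this goes back to Huneke and Wiegand \cite{HW}.
\end{rem}

The proof of Theorem \ref{key} uses that a torsion-free module over $V$ is free.
This fails over a two-dimensional base, and the following part of \cite[Question 4.4]{IT} is left open.

\begin{ques}
Does a two-dimensional complete hypersurface domain $A$ admit an extension-closed subcategory of $\cm_0(A)$ other than $0$, $\add A$ and $\cm_0(A)$?
\end{ques}

\section{On the reduction along an ordered partition}

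In this section we compare subcategories over $R$ with subcategories over the rings $R_{I_a}$.
We start with the cyclic modules $R_J$.
Two subsets of $[n]$ are {\em comparable} if one contains the other.

\begin{lem}\label{cyc}
Let $J,H\subseteq[n]$ and $M\in\cm(R)$.
\begin{enumerate}[\rm(1)]
\item
The module $\Ext^1_R(R_J,M)$ is isomorphic to the largest submodule of finite length of $M/f_JM$.
\item
One has $\Ext_R^1(R_J,R_H)=0$ if and only if $J$ and $H$ are comparable.
\item
There is an exact sequence $0\to R_H\to R_{J\cup H}\oplus R_{J\cap H}\to R_J\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $g=f_J$ and $h=f/g$.
The resolution $\cdots\xrightarrow{g}R\xrightarrow{h}R\xrightarrow{g}R$ of $R_J$ gives $\Ext^1_R(R_J,M)=(0:_Mh)/gM$.
This has finite length, as it is annihilated by $g$ and $h$.
On the other hand, $M/(0:_Mh)\cong hM$ has no nonzero submodule of finite length.

(2) Apply (1), noting that $R_H/f_JR_H=S/f_{J\cap H}(f_{J\setminus H},f_{H\setminus J})$.

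(3) With $b=f_{J\setminus H}$, the maps are $1\mapsto(b,1)$ and $(u,v)\mapsto u-bv$.
\end{proof}

\begin{dfn}
Fix an ordered partition $\pi=(I_1,\dots,I_s)$ of $[n]$, and put
$$
T=T_\pi=R_{J_1}\oplus\cdots\oplus R_{J_s},\qquad\ZZ=\{M\in\cm(R)\mid\Ext_R^1(T,M)=0\}.
$$
By Lemma \ref{cyc}, we have $T\in\ZZ$, and a module $M\in\cm(R)$ is in $\ZZ$ if and only if $\gr_aM\in\cm(R_{I_a})$ for all $a$.
For $N\in\cm(R_{I_a})$, let $\varphi$ be a minimal presentation matrix of $N$ over $S$; it is square and injective.
Set
$$
\iota_aN=\cok(g_{a-1}\varphi)\in\cm(R).
$$
Then $\gr_a\iota_aN\cong N$, and $\gr_b\iota_aN$ is free over $R_{I_b}$ (possibly zero) for $b\ne a$.
Thus $\iota_aN\in\ZZ$.
For $G\subseteq I_a$ nonempty we have $\iota_aR_G=R_{J_{a-1}\cup G}$.
For a subcategory $\X$ of $\cm(R)$, put $\X_a=\{N\in\cm(R_{I_a})\mid\iota_aN\in\X\}$.
\end{dfn}

The next lemma should be compared with the description of the Calabi--Yau reduction in \cite{IW}.

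\begin{lem}\label{red}
\begin{enumerate}[\rm(1)]
\item
Each $\gr_a$ preserves short exact sequences of modules in $\ZZ$.
\item
For $M\in\ZZ$ one has $M\oplus T'\cong\bigoplus_{a=1}^s\iota_a(\gr_aM)$ for some $T'\in\add(R_{J_1}\oplus\cdots\oplus R_{J_{s-1}})$.
\item
Let $\X$ be an extension-closed subcategory of $\cm(R)$ containing $T$.
Then $\X_a$ is an extension-closed subcategory of $\cm(R_{I_a})$ containing $R_{I_a}$, and
$\X\cap\ZZ=\{M\in\ZZ\mid\gr_aM\in\X_a\text{ for all }a\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $0\to L\to M\to N\to0$ be such a sequence.
The module $\Tor_1^R(R_{J_a},N)$ has finite length, because $R_{J_a}\in\cm_0(R)$, and so its map to $L/g_aL$ is zero.
Hence the sequence stays exact modulo each $g_a$, and the snake lemma gives the assertion.

(2) The case $s=1$ is trivial.
Let $s\ge2$, and put $J=J_{s-1}$, $g=g_{s-1}$ and $N=\gr_sM=gM$.
Choose $u_1,\dots,u_r\in M$ such that the $gu_i$ generate $N$ minimally, with relation matrix $\varphi$ over $S$.
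The $u_i$ define a map from $E=\iota_sN=\cok(g\varphi)$ to $M$, which restricts to an isomorphism $gE\to gM$.
Since $E/gE=R_J^r$, we obtain an exact sequence
$$
0\to E\to M\oplus R_J^r\to M/gM\to0.
$$
We have $\Ext_R^1(R_J,E)=0$ and $\Hom_R(R_J,E)=\varphi S^r/g\varphi S^r\cong R_J^r$.
Change of rings therefore gives $\Ext_R^1(M/gM,E)\cong\Ext^1_{R_J}(M/gM,R_J^r)$.
This vanishes, as $M/gM$ is maximal Cohen--Macaulay over the Gorenstein ring $R_J$.
So the sequence splits, and we apply induction to the $R_J$-module $M/gM$.

(3) Replacing $\varphi$ by a nonminimal square presentation matrix changes $\cok(g_{a-1}\varphi)$ only by copies of $R_{J_{a-1}}$.
As extensions have block triangular presentation matrices, $\X_a$ is extension-closed.
It contains $R_{I_a}$ since $R_{J_a}\in\X$.
The last equality follows from (2).
\end{proof}

It remains to control the modules outside $\ZZ$.
For this we attach to $\X$ a torsion class over $\End_R(T)$, in the spirit of $\tau$-tilting theory \cite{AIR}.

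\begin{lem}\label{mut}
Let $\X$ be an extension-closed subcategory of $\cm(R)$ containing $T$, and suppose that each $\X_a$ is closed under syzygies over $R_{I_a}$.
If $\X\not\subseteq\ZZ$, then $R_{J_{a-1}\cup I_{a+1}}\in\X$ for some $1\le a<s$.
\end{lem}

\begin{proof}
Put $\Gamma=\End_R(T)$.
This ring is semiperfect, and $\Hom_R(T,-)$ identifies $\add T$ with the category of projective $\Gamma$-modules.
Let $\G$ be the class of $\Gamma$-modules
$$
\cok\Hom_R(T,u)\cong\Ext_R^1(T,\Ker u),
$$
where $u:T^0\to T^1$ is a surjection in $\add T$ with $\Ker u\in\X$.

We first show that $\G$ contains a nonzero module.
Take $M\in\X\setminus\ZZ$, and an exact sequence $0\to M\to Z\to T^1\to0$ with $T^1\in\add T$ such that $\Hom_R(T,T^1)\to\Ext_R^1(T,M)$ is surjective.
Then $Z\in\X\cap\ZZ$.
Take a right $\add T$-approximation $T^0\to Z$, which is surjective since $R\in\add T$.
Its kernel $Z'$ lies in $\ZZ$.
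By Lemma \ref{red}(1), $\gr_aZ'$ is a syzygy of $\gr_aZ$ up to free summands, so $Z'\in\X$ by Lemma \ref{red}(3).
The kernel of the composition $u:T^0\to Z\to T^1$ is an extension of $M$ by $Z'$, and so lies in $\X$.
Finally $\cok\Hom_R(T,u)\cong\Ext_R^1(T,M)\ne0$.

The class $\G$ has the following three properties.
\begin{enumerate}[(i)]
\item
If $\Hom_R(T,u')$ is any projective presentation of a module in $\G$, then $u'$ is surjective and $\Ker u'\in\X$.
Indeed, two presentations of one module differ only by summands of the forms $T'\xrightarrow{1}T'$ and $T'\to0$ with $T'\in\add T$.
\item
It is closed under quotients.
Indeed, a quotient is presented by a map $(u,v):T^0\oplus T'\to T^1$, whose kernel is an extension of $T'$ by $\Ker u$.
\item
It is closed under extensions, by the horseshoe lemma and the snake lemma.
\end{enumerate}
By (ii), $\G$ contains a simple module $\Sigma$.
It corresponds to an indecomposable summand $R_{J_a}$ of $T$, and $a<s$ because $\Ext^1_R(R,-)=0$.
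Put $H=J_{a-1}\cup I_{a+1}$.
This set is comparable with $J_b$ for all $b\ne a$.
By Lemma \ref{cyc}, the $\Gamma$-module $\Ext_R^1(T,R_H)$ has finite length and all its composition factors are $\Sigma$.
So it belongs to $\G$ by (iii).
It is presented by the surjection $R_{J_{a+1}}\oplus R_{J_{a-1}}\to R_{J_a}$ of Lemma \ref{cyc}(3), whose kernel is $R_H$.
Now (i) shows that $R_H\in\X$.
\end{proof}

The partition attached to a subcategory will be read off from the cyclic modules it contains.

\begin{dfn}
For an extension-closed subcategory $\X\ni R$ of $\cm(R)$, put $\LL(\X)=\{J\subseteq[n]\mid R_J\in\X\}$.
It contains $\emptyset$ and $[n]$, and is closed under unions and intersections by Lemma \ref{cyc}(3).
A {\em cut} of $\X$ is a member of $\LL(\X)$ which is comparable with all members of $\LL(\X)$.
\end{dfn}

\begin{prop}\label{nocut}
If $\emptyset$ and $[n]$ are the only cuts of $\X$, then $\X=\cm_W(R)$ for a specialization-closed subset $W$ of $\sing R$.
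\end{prop}

\begin{proof}
Put $\LL=\LL(\X)$.
If $\LL=\{\emptyset,[n]\}$, then all modules in $\X$ have constant rank by Theorem \ref{key}(1).
So either $\X=\add R=\cm_\emptyset(R)$, or Theorem \ref{key}(2) applies.

Otherwise $\LL$ contains incomparable sets $J,H$.
Put $P=J\cap H$ and $Q=J\cup H$, and choose $J,H$ so that $Q\setminus P$ has the largest possible size.
Consider the ordered partition $(P,Q\setminus P,[n]\setminus Q)$, with empty parts omitted.
The subcategory of $\cm(R_{Q\setminus P})$ given by Lemma \ref{red}(3) contains $R_{J\setminus P}\oplus R_{H\setminus P}$, which is nonfree of constant rank.
By Theorem \ref{key}(2) it contains $R_G$ for every $G\subseteq Q\setminus P$.
Hence every set between $P$ and $Q$ belongs to $\LL$.

Suppose that $P\ne\emptyset$ or $Q\ne[n]$.
Then $P$ or $Q$ is not a cut, so some $G\in\LL$ is incomparable with $P$ or with $Q$.
In both cases $G\not\subseteq P$ and $Q\not\subseteq G$.
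The set $G'=P\cup(Q\setminus G)$ belongs to $\LL$, and satisfies $G\cap G'=G\cap P$ and $G\cup G'=G\cup Q$.
Thus $G$ and $G'$ are incomparable, and $(G\cup G')\setminus(G\cap G')$ strictly contains $Q\setminus P$.
This contradicts the choice of $J,H$.

Therefore $H=[n]\setminus J$.
The module $R_J\oplus R_H\in\X$ is nonfree of constant rank, and Theorem \ref{key}(2) applies.
\end{proof}

\section{Proofs of the main theorems}

We first classify the subcategories which contain the free module.

\begin{proof}[Proof of Theorem \ref{A}(1) and (3)]
The subcategory $\X(\pi,W)$ contains $T_\pi$, and is extension-closed by Lemma \ref{red}(1).

Conversely, let $\X\ni R$ be extension-closed.
Its cuts form a chain $\emptyset=J_0\subsetneq\cdots\subsetneq J_s=[n]$, which defines an ordered partition $\pi$ with $T_\pi\in\X$.
We have $\LL(\X_a)=\{G\subseteq I_a\mid J_{a-1}\cup G\in\LL(\X)\}$, so a cut $G$ of $\X_a$ gives a cut $J_{a-1}\cup G$ of $\X$.
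Hence $\X_a$ has only the cuts $\emptyset$ and $I_a$, and Proposition \ref{nocut} gives $\X_a=\cm_{W_a}(R_{I_a})$ for some $W_a$.
In particular, $\X_a$ is closed under syzygies.
As $J_{a-1}\cup I_{a+1}$ is incomparable with the cut $J_a$, Lemma \ref{mut} shows that $\X\subseteq\ZZ$.
By Lemma \ref{red}(3) we conclude that $\X=\X(\pi,W)$.

To prove injectivity, let $\X=\X(\pi,W)$.
By Lemma \ref{cyc}(2), each member of $\LL(\X)$ lies between $J_{a-1}$ and $J_a$ for some $a$.
For $\emptyset\ne G\subsetneq I_a$, the $R_{I_a}$-module $R_G$ has nonfree locus $\{\m\}$.
So a set strictly between $J_{a-1}$ and $J_a$ is in $\LL(\X)$ if and only if $W_a\ne\emptyset$.
It follows that the cuts of $\X$ are exactly the $J_a$, and $\X$ determines $\pi$.
It also determines $\X_a=\cm_{W_a}(R_{I_a})$.
This in turn determines $W_a$: the maximal ideal of $R_{I_a}$ has nonfree locus $\{\m\}$ when $R_{I_a}$ is singular, and $S/(p_i)$ has nonfree locus $\{\p_i,\m\}$ when $m_i\ge2$.

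Finally, $M_{\p_i}\cong(\gr_aM)_{\p_i}$ for $i\in I_a$, and $\iota_a(S/(p_i))\in\X$ if $\p_i\in W_a$.
This proves (3).
\end{proof}

\begin{rem}\label{order}
Let $\X=\X(\pi,W)$ and $\X'=\X(\pi',W')$; the sets $\LL(\X)$ and $\LL(\X')$ were listed in the proof above.
Then $\X\subseteq\X'$ if and only if $\LL(\X)\subseteq\LL(\X')$ and $W_a\subseteq W'_b$ whenever $I_a\subseteq I'_b$.

To see this, assume $\LL(\X)\subseteq\LL(\X')$.
By Lemma \ref{red}(2), we have $\X\subseteq\X'$ if and only if $\iota_aN\in\X'$ for all $a$ and all nonfree $N=\cok\varphi\in\cm_{W_a}(R_{I_a})$.
If $W_a\ne\emptyset$, then no cut of $\X'$ lies strictly between $J_{a-1}$ and $J_a$, so $J'_{b-1}\subseteq J_{a-1}\subseteq J_a\subseteq J'_b$ for some $b$.
Then $\iota_aN=\iota'_bN'$ with $N'=\cok(f_{J_{a-1}\setminus J'_{b-1}}\varphi)$, and the nonfree locus of $N'$ over $R_{I'_b}$ equals that of $N$ over $R_{I_a}$.
\end{rem}

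We turn to the subcategories which omit the free module.
Let $A$ be a complete local hypersurface, and consider the following conditions on an extension-closed subcategory $\X\ni A$ of $\cm(A)$.
\begin{enumerate}
\item[(F)]
The subcategory $\X^\circ$ is extension-closed.
\item[(G)]
One has $\mu(M)=\mu(L)+\mu(N)$ for every exact sequence $0\to L\to M\to N\to0$ with $L,N\in\X^\circ$.
\end{enumerate}
If $\Y$ is extension-closed and $A\notin\Y$, then $\X=\add(\Y\cup\{A\})$ is extension-closed because $\Ext_A^1(\cm(A),A)=0$ (see \cite[Lemma 2.11(3)]{IT}), and $\Y=\X^\circ$ by the Krull--Schmidt theorem.
So the subcategories omitting $A$ are precisely the $\X^\circ$ with $\X$ satisfying (F).

An extension $M$ as in (G) is given by a matrix factorization \eqref{tri} whose diagonal blocks are reduced.
Writing a bar for reduction modulo the maximal ideal, we see that a maximal free summand of $M$ has rank $\rank\bar\beta$, and that $\mu(M)=\mu(L)+\mu(N)-\rank\bar\alpha$.
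Thus (F) says that $\bar\beta=0$ for all these extensions, and (G) says that $\bar\alpha=0$ for all of them.

\begin{lem}\label{FG}
The subcategory $\X=\X(\pi,W)$ satisfies {\rm(F)} if and only if $W_s=\emptyset$.
It satisfies {\rm(G)} if and only if $W_1=\emptyset$.
\end{lem}

\begin{proof}
Let $M\in\X$.
If $W_s=\emptyset$, then $\iota_s(\gr_sM)$ is free, and Lemma \ref{red}(2) shows that $M\in\X^\circ$ if and only if $\gr_sM=0$.
If $W_1=\emptyset$, then $\mu(M)$ is the rank of the free $R_{I_1}$-module $\gr_1M=M/g_1M$.
So (F) and (G) follow, respectively, from Lemma \ref{red}(1).

Conversely, let $W_a\ne\emptyset$.
Choose a nonzero reduced matrix factorization $(\varphi,\psi)$ of $f_{I_a}$ with $\cok\varphi\in\cm_0(R_{I_a})$.
Then
$$
\left(g_{a-1}\left(\begin{smallmatrix}\psi&-1\\0&\varphi\end{smallmatrix}\right),\ (f/g_a)\left(\begin{smallmatrix}\varphi&1\\0&\psi\end{smallmatrix}\right)\right)
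$$
is a matrix factorization of $f$ with reduced diagonal blocks.
It gives an extension of $\iota_a\cok\varphi\in\X^\circ$ by $\iota_a\cok\psi\in\X^\circ$.
Here $\bar\alpha\ne0$ if $a=1$, and $\bar\beta\ne0$ if $a=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2) and of the last assertion]
Assertion (2) follows from (1) and Lemma \ref{FG}.
If $n=1$, then $\pi=(\{1\})$, and we obtain only $0$, $\add R$ and $\cm_0(R)$ inside $\cm_0(R)$.
If $n\ge2$, the partition $(\{1\},[n]\setminus\{1\})$ with $W_1=W_2=\emptyset$ gives a further subcategory.
\end{proof}

From now on $k$ is algebraically closed of characteristic zero.
Let $A=B/(h)$ with $B$ a power series ring over $k$, and put $A^\sharp=B[\![u,v]\!]/(h+uv)$.
Kn\"orrer's periodicity theorem \cite[Theorem (12.10)]{Y} states that the exact functor
$$
(\varphi,\psi)\mapsto\left(\left(\begin{smallmatrix}\varphi&u\\-v&\psi\end{smallmatrix}\right),\left(\begin{smallmatrix}\psi&-u\\v&\varphi\end{smallmatrix}\right)\right)
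$$
on matrix factorizations induces a $k$-linear triangle equivalence $\ds(A)\to\ds(A^\sharp)$.
It identifies $\dso(A)$ with $\dso(A^\sharp)$, since these consist of the objects whose endomorphism rings are finite-dimensional.
For an extension-closed subcategory $\X\ni A$ of $\cm(A)$, let $\X^\sharp\ni A^\sharp$ be the corresponding subcategory of $\cm(A^\sharp)$.

\begin{lem}\label{kn}
The following are equivalent: $\X^\sharp$ satisfies {\rm(F)}; $\X^\sharp$ satisfies {\rm(G)}; $\X$ satisfies both {\rm(F)} and {\rm(G)}.
\end{lem}

\begin{proof}
The functor takes reduced matrix factorizations to reduced ones.
After reordering bases, it takes \eqref{tri} to a matrix factorization of the same form with corner blocks $\operatorname{diag}(\alpha,\beta)$ and $\operatorname{diag}(\beta,\alpha)$.
Being a triangle equivalence, it is bijective on $\Ext^1$, so every extension of modules in $(\X^\sharp)^\circ$ arises in this way.
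Hence each of the three conditions says that $\bar\alpha=\bar\beta=0$ for all extensions of modules in $\X^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Combine Theorem \ref{A} and Lemma \ref{FG} with $c$ applications of Kn\"orrer periodicity and Lemma \ref{kn}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
By \cite[Theorems 9.8 and 14.16]{LW}, the ring $A$ has one of the types in the table.

Let $d$ be even.
For $d=0,2$ the cardinalities are given by \cite[Theorems 3.7, 4.1 and 4.2]{IT}, which also show that $0$ is the only extension-closed subcategory of $\cm_0(A)$ omitting $A$.
Thus only $\add A$ satisfies (F), and it satisfies (G) trivially.
By Lemma \ref{kn}, the poset does not change when $d\ge2$ is increased by two.

Let $d$ be odd.
Then $A$ is $R$ or $R^\sharp$ for the plane curve $R$ of the same type.
By Theorems \ref{A} and \ref{B} and Remark \ref{order}, the poset depends only on whether $d=1$, on $n$, and on which of the rings $R_I$ are singular.
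The ring $R_I$ is singular whenever $|I|\ge2$.
Counting the marked partitions with $W_a\subseteq\{\m\}$ for all $a$, we get the following table.
$$
\begin{array}{|l|l||c|c|c|}\hline
\text{type}&\text{the rings }R_{\{i\}}&\text{all}&W_s=\emptyset&W_1=W_s=\emptyset\\\hline
\mathrm{A}_{2l},\ \mathrm{E}_6,\ \mathrm{E}_8,\ \mathrm{A}_\infty&\text{one singular}&2&1&1\\
\mathrm{A}_{2l+1}&\text{two regular}&4&3&3\\
\mathrm{D}_{2l+1},\ \mathrm{E}_7,\ \mathrm{D}_\infty&\text{one regular, one singular}&6&4&3\\
\mathrm{D}_{2l}&\text{three regular}&20&16&13\\\hline
\end{array}
$$
The cardinality of the poset is the sum of the first two numbers when $d=1$, in agreement with \cite{IT}.
It is the sum of the first and the third when $d\ge3$.
\end{proof}

\end{document}
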